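\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\En}{\mathcal{E}}

\title{Sharp Nordhaus--Gaddum bounds for the spectral gap of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that for every graph $G$ on $n\geq 5$ vertices, the random walk on $G$ or on its complement $\overline{G}$ has spectral gap at least $2/(n-1)$, and we determine when equality holds. This settles a conjecture of Faught, Kempton and Knudson, which Kim and Madras had proved up to a constant factor. We also answer the question of Kim and Madras about connected graphs with connected complements. Over such graphs, the minimum of the sum of the two spectral gaps is asymptotic to $(8/n)^{3/4}$, and the minimum of the larger gap is asymptotic to $54^{1/4}/n^{3/4}$.
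\end{abstract}

\section{Introduction}

A Nordhaus--Gaddum inequality restricts the values that a graph invariant can take simultaneously on a graph $G$ and on its complement $\overline{G}$. The first such inequalities concerned the chromatic number \cite{NG}, and many later ones are collected in \cite{AH}. The invariant studied here is the spectral gap $\Gap(G)$, that is, one minus the second largest eigenvalue of the transition matrix of the random walk on $G$. We set $\Gap(G)=0$ when $G$ is disconnected. The smallest gap of a connected graph on $n$ vertices is asymptotic to $54/n^3$ \cite{ACTT}. We ask how small the gaps of $G$ and $\overline{G}$ can be at the same time.

For odd $n$, let $F_n$ consist of two cliques of order $(n+1)/2$ that share one vertex. Its complement is disconnected, and $\Gap(F_n)=2/(n-1)$. Faught, Kempton and Knudson \cite{FKK} proved that the larger of the two gaps is always at least $2/n^2$. Computations for $n\le 9$ led them to the following conjecture.

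\begin{conjecture}[\cite{FKK}]\label{conj}
If $G$ has $n\geq 5$ vertices, then $\max\{\Gap(G),\Gap(\overline{G})\}\geq 2/(n-1)$, with equality only for $F_n$ and its complement.
\end{conjecture}

Kim and Madras \cite{KM} found the correct order of magnitude. Using couplings of random walks, they showed that
\[
\max\{\Gap(G),\Gap(\overline{G})\}\;\geq\;\frac{3-\sqrt5}{8}\,\frac{1}{n-1}.
\]
Better constants follow from results on the algebraic connectivity $\mu(G)$, because $\Gap(G)\geq\mu(G)/(n-1)$. Einollahzadeh and Karkhaneei \cite{EK} proved that $\mu(G)+\mu(\overline{G})\geq1$ and that $\max\{\mu(G),\mu(\overline{G})\}\geq 1-O(n^{-1/3})$. Chen, Guo and Wang \cite{CGW} raised the bound on the sum to more than $1.38$ when $n\geq 6$ and both graphs are connected. This comparison cannot give more than $1/(n-1)$, since $\mu(F_n)=1$. Our first theorem proves the conjecture in full.

\begin{theorem}\label{thm:main}
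Let $G$ be a graph on $n\geq 2$ vertices, other than the path on four vertices. Then
\[
\max\{\Gap(G),\Gap(\overline{G})\}\;\geq\;\frac{2}{n-1}.
\]
For $n\geq5$, equality holds if and only if $n$ is odd and $G$ or $\overline{G}$ is isomorphic to $F_n$.
\end{theorem}

The excluded path is self-complementary and has gap $1/2$, so it is a true exception.

Much more can be said when $G$ and $\overline{G}$ are both connected. It was conjectured in \cite{FKK} that the sum of the gaps is then at least $2/\sqrt{n}$. Kim and Madras \cite{KM} disproved this, and asked for the smallest $p$ such that the sum is always at least a constant times $n^{-p}$. They showed that $\frac34\leq p\leq1$. We prove that $p=\frac34$, and we find the best asymptotic constants.

\begin{theorem}\label{thm:connected}
Let $\mathcal{C}_n$ be the set of connected graphs on $n$ vertices whose complements are connected. As $n\to\infty$,
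\[
\min_{G\in\mathcal{C}_n}\left(\Gap(G)+\Gap(\overline{G})\right)\sim\left(\frac{8}{n}\right)^{3/4}
\quad\text{and}\quad
\min_{G\in\mathcal{C}_n}\max\{\Gap(G),\Gap(\overline{G})\}\sim\frac{54^{1/4}}{n^{3/4}}.
\]
\end{theorem}

Both lower bounds come from a single inequality between the two gaps.

\begin{theorem}\label{thm:tradeoff}
Let $G\in\mathcal{C}_n$ satisfy $\Gap(\overline{G})\leq\Gap(G)\leq(\log n)^{-2}$. Then
\[
\Gap(G)^3\,\Gap(\overline{G})\;\geq\;\frac{54-o(1)}{n^3},
\]
where the error term depends only on $n$.
\end{theorem}

Our arguments are variational. For Theorem~\ref{thm:main}, we replace the eigenfunction of the walk by the maximizer of a modified Rayleigh quotient, whose numerator treats any two vertices of the same sign as adjacent. If the gap is at most $2/(n-1)$, then each sign class of this maximizer contains a vertex with no neighbour of the opposite sign. When this happens for both $G$ and $\overline{G}$, the four sign classes interlock in a cyclic pattern, and we show that the pattern cannot occur for $n\geq5$. The importance of pairs of vertices at distance three is familiar from \cite{EK,KM}, and the idea of intersecting a cut of $G$ with a cut of $\overline{G}$ appears in the isoperimetric argument of \cite{FKK}. The proof of Theorem~\ref{thm:tradeoff} combines a sweep over level sets, as in the proof of Cheeger's inequality, with the trade-off between distance and volume used in \cite{ACTT}. The matching examples are those of \cite{KM} with different proportions.

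Theorem~\ref{thm:main} also has a consequence for Kemeny's constant $\mathcal{K}(G)$. Li, Sun and Yang \cite{LSY} proved that $\mathcal{K}(G)\leq(3+\sqrt5)(n-1)$ if $G$ has diameter at most two, and that $\mathcal{K}(G)\leq 1/\Gap(G)+2(n-2)$ if $G$ and $\overline{G}$ both have diameter three. With the bound of \cite{KM}, they deduced that $\min\{\mathcal{K}(G),\mathcal{K}(\overline{G})\}\leq(8+2\sqrt5)n-(10+2\sqrt5)$. Using Theorem~\ref{thm:main} instead lowers this to $(3+\sqrt5)(n-1)$ for $n\geq5$.

Sections~\ref{sec:notation} and~\ref{sec:forms} contain notation and elementary facts. Section~\ref{sec:extremal} develops the modified Rayleigh quotient, and Section~\ref{sec:first} treats joins and graphs of diameter two. Theorems~\ref{thm:main} and~\ref{thm:tradeoff} are proved in Sections~\ref{sec:main} and~\ref{sec:tradeoff}. Section~\ref{sec:example} gives the examples and completes the proof of Theorem~\ref{thm:connected}.

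\subsection{Notation and preliminaries}\label{sec:notation}

Graphs are finite and simple. A graph $G$ has vertex set $V$, with $n=|V|$, and edge set $E(G)$. We write $N_G(v)$ and $\deg_G(v)$ for the neighbourhood and degree of $v$. For $T\subseteq V$, let $T^c=V\setminus T$, let $[T,T^c]_G$ be the set of edges with exactly one end in $T$, and let $\vol_G(T)=\sum_{v\in T}\deg_G(v)$. Subscripts are dropped when only one graph is involved. The \emph{join} of two disjoint graphs is their union together with all edges between them. Thus $G$ is a join exactly when $\overline{G}$ is disconnected.

Functions $f:V\to\mathbb{R}$ are treated as column vectors. We write $\|f\|^2=\sum_v f(v)^2$ and $f(T)=\sum_{v\in T}f(v)$, and we call $f$ \emph{centred} if $f(V)=0$. Asymptotic notation refers to $n\to\infty$, and $a_n\sim b_n$ means that $a_n/b_n\to1$.

\subsection{Spectral gap and quadratic forms}\label{sec:forms}

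Let $A_G$ be the adjacency matrix, $D_G$ the diagonal matrix of degrees, and $L_G=D_G-A_G$. Put
\[
\En_G(f)\;=\;f^{\top}L_Gf\;=\;\sum_{\{u,v\}\in E(G)}(f(u)-f(v))^2 .
\]
For connected $G$, the variational formula for the gap (see \cite[Section~3.6]{AF}) is
\begin{equation}\label{eq:var}
\Gap(G)\;=\;\min_{f\text{ nonconstant}}\;\frac{\En_G(f)}{\min_{c\in\mathbb{R}}\sum_v\deg(v)(f(v)-c)^2}.
\end{equation}
By an \emph{eigenfunction} of $G$ we always mean a nonzero solution of $L_Gf=\Gap(G)D_Gf$. An eigenfunction takes both signs and attains the minimum in \eqref{eq:var}, as does any translate of it by a constant. Taking $c=0$ and using $D_G=L_G+A_G$, we obtain
\begin{equation}\label{eq:shift}
\Gap(G)\;\geq\;\frac{\En_G(f)}{\En_G(f)+f^{\top}A_Gf}
\qquad\text{if $f$ is an eigenfunction plus a constant.}
\end{equation}

\begin{lemma}\label{lem:basic}
Let $G$ be any graph and let $f$ be centred.
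\begin{enumerate}
\item[(a)] We have $f^{\top}A_Gf\leq(\frac n2-1)\|f\|^2$. If $f\neq0$ and equality holds, then $|f|$ is constant and any two vertices of the same sign are adjacent.
\item[(b)] If $|T|=t\leq n/2$, then $\sum_{u\in T,\,v\in T^c}(f(u)-f(v))^2\geq t\|f\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The positive and negative parts of $f$ have the same sum, say $a$. Now $f^{\top}A_Gf$ is at most the sum of $f(u)f(v)$ over ordered pairs of distinct vertices of the same sign, which is $2a^2-\|f\|^2$. The Cauchy--Schwarz inequality gives $(2a)^2\leq n\|f\|^2$, and (a) follows. The sum in (b) equals
\[
(n-t)\sum_{u\in T}f(u)^2+t\sum_{v\in T^c}f(v)^2+2f(T)^2. \qedhere
\]
\end{proof}

\section{Extremal functions and their sides}\label{sec:extremal}

Throughout this section we assume that
\begin{equation}\label{eq:standing}
n\geq5,\qquad G\text{ and }\overline{G}\text{ are connected},\qquad\Gap(G)\leq\frac{2}{n-1}.
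\end{equation}
Define
\[
B(f)\;=\;f^{\top}A_Gf+2\sum_{\{u,v\}\in E(\overline{G})}\max\{f(u)f(v),0\},
\]
and let $K$ be the maximum of $B(f)/\En_G(f)$ over nonzero centred $f$. The maximum exists because the quotient is continuous and invariant under scaling. Applying \eqref{eq:shift} to the centred translate of an eigenfunction shows that
\begin{equation}\label{eq:K}
K\;\geq\;\frac{n-3}{2}.
\end{equation}

Fix a maximizer $f$, scaled so that $\sum_v|f(v)|=2$. We call $f$ an \emph{extremal function} of $G$, and we call the sets $\{f>0\}$ and $\{f<0\}$ its \emph{sides}. Let $S$ be either side and $S'$ the other. Since $-f$ is also extremal, we may suppose that $f>0$ on $S$. Write $h=|f|$, so that $h(S)=h(S')=1$.

For $u\in S$, define
\[
e(u)=|N(u)\cap S'|,\qquad b(u)=h(N(u)\cap S'),\qquad \ell(u)=(L_Gf)(u).
\]
For $u\in S'$, define the same quantities with $S$ in place of $S'$ and $-f$ in place of $f$. A vertex $u$ is an \emph{interior} vertex of its side if $e(u)=0$.

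\begin{lemma}\label{lem:EL}
The function $f$ has no zeros. Moreover, there are constants $\tau$ and $\tau'$ with $\tau+\tau'=2$ such that
\begin{equation}\label{eq:EL}
K\ell(u)+h(u)+b(u)\;=\;\begin{cases}\tau,&\text{if }u\in S;\\ \tau',&\text{if }u\in S'.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Form a graph $G^*$ from $G$ by adding all edges $\{u,v\}$ of $\overline{G}$ with $f(u)f(v)>0$, together with an arbitrary set of edges of $\overline{G}$ with $f(u)f(v)=0$. Every centred $g$ satisfies
\[
g^{\top}A_{G^*}g\;\leq\; B(g)\;\leq\; K\En_G(g),
\]
with equality throughout for $g=f$. So $f$ minimizes the quadratic form of $KL_G-A_{G^*}$ on the space of centred functions. Hence $KL_Gf-A_{G^*}f$ is a constant vector, for every permitted choice of $G^*$.

Suppose that $f$ has a zero. As $\overline{G}$ is connected, it has an edge $\{u,v\}$ with $f(u)=0\neq f(v)$. We may either include this edge in $G^*$ or leave it out. The two choices give vectors $A_{G^*}f$ that differ in exactly one coordinate. This is impossible, because their difference must be constant.

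Thus $V=S\cup S'$. The value of $A_{G^*}f$ at $u$ is $1-h(u)-b(u)$ for $u\in S$, and is $-(1-h(u)-b(u))$ for $u\in S'$. If $c$ is the constant value of $KL_Gf-A_{G^*}f$, then \eqref{eq:EL} holds with $\tau=1+c$ and $\tau'=1-c$.
\end{proof}

Let $s=|S|$ and $s'=|S'|=n-s$, and put
\[
\alpha=\sum_{u\in S}e(u)h(u),\qquad\beta=\sum_{u\in S'}e(u)h(u),\qquad\sigma=\alpha+\beta .
\]
Both $\alpha$ and $\beta$ are positive, since $G$ is connected.

\begin{lemma}\label{lem:flux}
We have
\begin{gather}
s\tau=K\sigma+1+\beta,\label{eq:sum}\\
n\tau=2s'+\beta-\alpha,\qquad n\tau'=2s+\alpha-\beta,\label{eq:tau}\\
(n-3)\sigma+2+\frac{2(s\alpha+s'\beta)}{n}\;\leq\;\frac{4ss'}{n}.\label{eq:size}
\end{gather}
Furthermore $\sigma\leq1$. Each side contains an interior vertex and has at least two vertices.
\end{lemma}

\begin{proof}
Edges inside $S$ cancel in $\sum_{u\in S}\ell(u)$, so this sum equals $\sigma$. Also $\sum_{u\in S}b(u)=\beta$. Summing \eqref{eq:EL} over $S$ therefore gives \eqref{eq:sum}, and likewise $s'\tau'=K\sigma+1+\alpha$. Subtracting and using $\tau+\tau'=2$ gives \eqref{eq:tau}. Substituting \eqref{eq:tau} into \eqref{eq:sum} gives
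\[
n(K\sigma+1)+s\alpha+s'\beta=2ss',
\]
and \eqref{eq:size} follows from \eqref{eq:K}.

Let $j=|s-s'|$. The right side of \eqref{eq:size} is $n-j^2/n$. If $\sigma>1$, then the left side exceeds $n-1+2\min\{s,s'\}/n=n-j/n$. This is impossible because $j^2\geq j$. So $\sigma\leq1$, and hence $\alpha<1=h(S)$ and $\beta<1=h(S')$. It follows that each side has a vertex $u$ with $e(u)=0$. Such a vertex has a neighbour, which lies on the same side.
\end{proof}

Let $M=\max_{v\in S}h(v)$. If $u\in S$ and $h(u)=M$, then
\begin{equation}\label{eq:max}
\ell(u)\;=\;\sum_{v\in N(u)\cap S}(M-h(v))+\sum_{v\in N(u)\cap S'}(M+h(v)).
\end{equation}
All the terms are nonnegative, and those in the second sum exceed $M$. In particular, such a vertex $u$ is interior whenever $\ell(u)\leq M$.

\begin{lemma}\label{lem:mass}
Let $Z\subseteq S$, and suppose that each vertex of $Z$ is adjacent to every interior vertex of $S$. Then $h(Z)>(|Z|-1)M$.
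\end{lemma}

\begin{proof}
We must show that $\sum_{v\in Z}(M-h(v))<M$. Choose $u\in S$ with $h(u)=M$. If $\ell(u)<M$, then $u$ is interior. Hence $Z\subseteq N(u)$, and the claim follows from \eqref{eq:max}.

If $\ell(u)\geq M$, then \eqref{eq:K}, \eqref{eq:EL} and \eqref{eq:tau} give $\frac{n-1}{2}M\leq\tau<\frac{2s'+1}{n}$. Therefore
\[
(s-1)M\;<\;\frac{(2s-2)(2s'+1)}{n(n-1)}\;\leq\;1,
\]
since two integers with sum $2n-1$ have product at most $n(n-1)$. It follows that $\sum_{v\in S}(M-h(v))=sM-1<M$, which again proves the claim.
\end{proof}

\section{First results: joins and graphs of diameter two}\label{sec:first}

For a join whose smaller part has $t$ vertices, it is shown in \cite{KM} that the gap is at least $t/(32(n-1))$. We need the following sharper bounds.

\begin{proposition}\label{prop:join}
Let $G$ be the join of two graphs of orders $t$ and $n-t$, where $1\leq t\leq n/2$. Then
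\[
\Gap(G)\;\geq\;\frac{2t}{n+2t-2}\qquad\text{and}\qquad\Gap(G)\;\geq\;\frac{2}{n-1}.
\]
For $n\geq5$, the second bound is attained if and only if $n$ is odd and $G$ is isomorphic to $F_n$.
\end{proposition}

\begin{proof}
Let $f$ be the centred translate of an eigenfunction. Lemma~\ref{lem:basic} gives $\En_G(f)\geq t\|f\|^2$, and then $f^{\top}A_Gf\leq\frac{n-2}{2t}\En_G(f)$. The first bound now follows from \eqref{eq:shift}. If $t\geq2$, then $n\geq4$ and this bound is at least $4/(n+2)$. That is at least $2/(n-1)$, and strictly larger when $n\geq5$.

Now let $t=1$, so that some vertex $z$ is adjacent to all the others. Since $\Gap(K_2)=2$, we may assume that $n\geq3$. This time translate an eigenfunction so that $\sum_{v\neq z}f(v)=0$, and put $Q=\sum_{v\neq z}f(v)^2$. Then
\[
\En_G(f)\;=\;Q+(n-1)f(z)^2+\En_{G-z}(f)\;\geq\;Q .
\]
The edges at $z$ contribute a total of zero to $f^{\top}A_Gf$. Applying Lemma~\ref{lem:basic}(a) to $G-z$, we get
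\[
f^{\top}A_Gf\;\leq\;\frac{n-3}{2}\,Q\;\leq\;\frac{n-3}{2}\,\En_G(f),
\]
and \eqref{eq:shift} yields $\Gap(G)\geq2/(n-1)$.

Suppose that $n\geq5$ and equality holds. Then $Q=\En_G(f)>0$ and $\En_{G-z}(f)=0$, and equality holds in Lemma~\ref{lem:basic}(a) for $G-z$. So the two sign classes of $f$ in $G-z$ are cliques of order $(n-1)/2$ with no edges between them. This means that $G$ is $F_n$. Conversely, on $F_n$ the function equal to $0$ at $z$ and to $1$ and $-1$ on these two cliques has quotient $2/(n-1)$ in \eqref{eq:var}.
\end{proof}

We can now give the best possible form of the bound $\Gap(G)\geq1/(n-1)$ proved in \cite{KM} for graphs of diameter two.

\begin{corollary}
If $G$ has $n\geq5$ vertices and diameter at most two, then $\Gap(G)\geq2/(n-1)$, with equality only for $F_n$.
\end{corollary}

\begin{proof}
If $\overline{G}$ is disconnected, apply Proposition~\ref{prop:join}. If $\overline{G}$ is connected and $\Gap(G)\leq2/(n-1)$, then Lemma~\ref{lem:flux} provides interior vertices on opposite sides. These are at distance at least three, a contradiction.
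\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

If one of $G$ and $\overline{G}$ is disconnected, then the other is a join, and Proposition~\ref{prop:join} applies. For $2\leq n\leq4$, the only connected graph with a connected complement is the path on four vertices. It therefore remains to prove the following.

\begin{proposition}
If $n\geq5$ and both $G$ and $\overline{G}$ are connected, then
\[
\max\{\Gap(G),\Gap(\overline{G})\}\;>\;\frac{2}{n-1}.
\]
\end{proposition}

\begin{proof}
Suppose not. Then $G$ and $\overline{G}$ both satisfy \eqref{eq:standing}. Let $S_1,S_3$ be the sides of an extremal function of $G$, and let $S_2,S_4$ be the sides of an extremal function of $\overline{G}$. Indices are read modulo $4$. Put $G_1=G_3=G$ and $G_2=G_4=\overline{G}$. Let $X_i$ be the set of interior vertices of $S_i$ with respect to $G_i$. It is nonempty by Lemma~\ref{lem:flux}. Since $G_{i+1}$ has no edges between $X_{i+1}$ and $S_{i-1}$,
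\begin{equation}\label{eq:complete}
\text{every vertex of $X_{i+1}$ is adjacent in $G_i$ to every vertex of $S_{i-1}$.}
\end{equation}

We first locate the sets $X_i$. Let $p\in X_2$ and $q\in X_4$. By \eqref{eq:complete}, every vertex is adjacent in $G$ to $p$ or to $q$. So $p$ and $q$ cannot both lie in $S_1$, as $X_3$ is nonempty, and they cannot both lie in $S_3$, as $X_1$ is nonempty. This holds for all choices of $p$ and $q$. After exchanging the names of $S_2$ and $S_4$ if necessary, we therefore have $X_2\subseteq S_1$ and $X_4\subseteq S_3$. A vertex of $X_1$ is then not adjacent to $q$ in $G$, so it is not in $S_2$. Similarly, a vertex of $X_3$ is not in $S_4$. Thus
\[
X_i\;\subseteq\;C_i:=S_{i-1}\cap S_i\qquad\text{for every }i.
\]
The four sets $C_i$ partition $V$, and $S_i=C_i\cup C_{i+1}$. This description is unchanged by a cyclic shift of the indices, which may exchange $G$ and $\overline{G}$.

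Let $c_i=|C_i|$ and $\xi_i=|X_i|$, so that $1\leq\xi_i\leq c_i$. Write $h_i$, $M_i$ and $\alpha_i$ for the quantities $h$, $M$ and $\alpha$ of Section~\ref{sec:extremal} that belong to the graph $G_i$ and the side $S_i$. The set $X_{i+1}$ lies in $S_i\setminus X_i$. By \eqref{eq:complete}, each of its vertices is adjacent in $G_i$ to all of $X_i$, and also to the $c_{i-1}$ vertices of $C_{i-1}$, which are outside $S_i$. Lemma~\ref{lem:mass} and the definition of $\alpha_i$ now give
\begin{align}
h_i(X_{i+1})&\;>\;(\xi_{i+1}-1)M_i,\label{eq:a}\\
\alpha_i&\;\geq\;c_{i-1}\,h_i(X_{i+1}),\label{eq:b}\\
\alpha_i&\;\geq\;1-h_i(X_i)+(c_{i-1}-1)\,h_i(X_{i+1}).\label{eq:c}
\end{align}
For \eqref{eq:c} we also used the fact that $e(u)\geq1$ on $S_i\setminus X_i$. Since $\alpha_i<1$ and $h_i(X_i)\leq\xi_iM_i$, it follows from \eqref{eq:a} and \eqref{eq:c} that
\begin{equation}\label{eq:count}
\xi_i\;>\;(c_{i-1}-1)(\xi_{i+1}-1)\qquad\text{for every }i.
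\end{equation}

\medskip
\underline{Case 1}: Suppose that $\xi_i\geq2$ for every $i$. Then \eqref{eq:count} gives $c_{i-1}\leq\xi_i\leq c_i$ for every $i$, so all the $c_i$ equal $n/4$. Hence $M_i\geq2/n$, and \eqref{eq:a} and \eqref{eq:b} give $\alpha_i>1/2$. This contradicts the bound $\alpha_1+\alpha_3\leq1$ of Lemma~\ref{lem:flux}.

\medskip
\underline{Case 2}: Suppose that some $\xi_i$ equals $1$. If they do not all equal $1$, shift the indices so that $\xi_1=1$ and $\xi_4\geq2$. If they all equal $1$, shift the indices so that $c_4\geq2$, which is possible because $n\geq5$. In both situations
\[
\xi_1=1\qquad\text{and}\qquad c_4\geq2 .
\]
From now on we use the notation of Section~\ref{sec:extremal} for the graph $G_1$, with $S=S_1$ and $S'=S_3$. Thus $\alpha=\alpha_1$, $\beta=\alpha_3$, $s\geq2$ and $s'\geq3$.

Write $X_1=\{x\}$, choose $p\in X_2$, and let $\delta=h(x)-h(p)$. By \eqref{eq:c} we have $\alpha\geq1-\delta$, so $\delta\geq1-\alpha\geq\beta$. Let $u\in S$ satisfy $h(u)=M$. Since
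\[
sM-1\;=\;\sum_{v\in S}(M-h(v))\;\geq\; M-h(p)\;\geq\;\delta\;\geq\;\beta,
\]
Equations \eqref{eq:EL} and \eqref{eq:sum} give $K\ell(u)\leq\tau-M\leq K\sigma/s$. Hence $\ell(u)\leq1/s\leq M$. So $u$ is interior, that is, $u=x$. As $p$ is a neighbour of $x$, Equation \eqref{eq:max} gives $\delta\leq\ell(x)$. Altogether,
\begin{equation}\label{eq:chain}
\beta\;\leq\;1-\alpha\;\leq\;\delta\;\leq\;\ell(x)\;\leq\;\frac{\sigma}{s}\;\leq\;\frac1s .
\end{equation}

\medskip
\underline{Case 2a}: Suppose that $\xi_3=1$, say $X_3=\{y\}$. Every other vertex of $S'$ has a neighbour in $S$, so $h(y)\geq1-\beta\geq1/2$. In particular, $y$ maximizes $h$ on $S'$. Let $q$ be a neighbour of $y$. Then $q\in S'$, and $h(q)<1-h(y)\leq\beta$ because $s'\geq3$. Equation \eqref{eq:max}, applied to $S'$, gives $\ell(y)>1-2\beta$. By \eqref{eq:EL},
\begin{equation}\label{eq:two}
\tau\;\geq\;K\delta+h(x)\qquad\text{and}\qquad\tau'\;>\;K(1-2\beta)+1-\beta .
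\end{equation}
Note that $h(x)>\delta$, and that $h(x)=(1+\delta)/2$ when $s=2$.

If $n\geq6$, then $K\geq3/2$. Adding the inequalities in \eqref{eq:two} and using $\delta\geq\beta$ gives
\[
2\;>\;\tfrac52(1-\beta)+h(x).
\]
For $s\geq3$ we have $\beta\leq\frac13$, and the right side is at least $\frac52-\frac32\beta\geq2$. For $s=2$ we have $\beta\leq\frac12$, and the right side is at least $3-2\beta\geq2$. Both are contradictions.

If $n=5$, then $s=2$, $s'=3$ and $K\geq1$. Using $\delta\geq1-\alpha$ in \eqref{eq:two}, we get $\tau\geq2-\frac32\alpha$ and $\tau'>2-3\beta$. By \eqref{eq:tau}, these say that
\[
13\alpha+2\beta\geq8\qquad\text{and}\qquad\alpha+14\beta>6 .
\]
Adding them gives $7\alpha+8\beta>7$. But \eqref{eq:size} says that $7\alpha+8\beta\leq7$.

\medskip
\underline{Case 2b}: Suppose that $\xi_3\geq2$. Then $\xi_4\geq2$ by our choice of indices. Equation \eqref{eq:count} with $i=1$ gives $\xi_2=1$, and then with $i=2$ it gives $c_1=1$. Hence $c_2=s-1$.

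By \eqref{eq:a} we have $h(X_4)>M_3$. At most $s'-2$ vertices of $S'$ lie outside $X_4$, so $1=h(S')<(s'-1)h(X_4)$. Now \eqref{eq:b} with $i=3$ gives
\begin{equation}\label{eq:beta}
\beta\;>\;\frac{s-1}{s'-1}.
\end{equation}
The inequality $1-\alpha\leq\sigma/s$ in \eqref{eq:chain} can be rewritten as $\sigma\geq\frac{s}{s+1}(1+\beta)$. Together with \eqref{eq:beta} and $n-3\geq s'-1$, it gives $(n-3)\sigma>\frac{s}{s+1}(n-2)$. So \eqref{eq:size} implies that
\begin{equation}\label{eq:last}
\frac{s}{s+1}(n-2)+2+\frac{2(s\alpha+s'\beta)}{n}\;<\;\frac{4s(n-s)}{n}.
\end{equation}

Suppose that $s\geq3$. The left side of \eqref{eq:last} then exceeds $(3n+2)/4$. Comparing \eqref{eq:beta} with $\beta\leq1/s$ shows that $n\geq s^2+2$. Hence either $n\geq4s$ or $(s,n)=(3,11)$. In the first case the right side of \eqref{eq:last} is at most $3n/4$. In the second it is $96/11$, which is less than $35/4=(3n+2)/4$. Both are contradictions.

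Finally, suppose that $s=2$. Then \eqref{eq:chain} gives $3\alpha+\beta\geq2$, so $2\alpha+\beta\geq\frac43$. Also $(s'-1)\beta>1$ by \eqref{eq:beta}. Thus $s\alpha+s'\beta>\frac73$, and \eqref{eq:last} gives
\[
\frac{2(n-2)}{3}+2+\frac{14}{3n}\;<\;\frac{8(n-2)}{n}.
\]
This simplifies to $n^2-11n+31<0$, which has no real solution. The proposition, and with it Theorem~\ref{thm:main}, is proved.
\end{proof}

\section{Proof of Theorem~\ref{thm:tradeoff}}\label{sec:tradeoff}

For a function $f$ with mean $\bar f=f(V)/n$, let $W(f)=\sum_v(f(v)-\bar f)^2$. Take an eigenfunction of each of the two graphs, scaled so that its maximum and minimum differ by $1$. Rename the graphs as $G$ and $H=\overline{G}$, with eigenfunctions $f$ and $g$, in such a way that
\begin{equation}\label{eq:order}
W(f)\;\geq\;W(g).
\end{equation}
It is enough to bound $\Gap(G)^3\,\Gap(H)$ from below. Indeed, this product is at most the cube of the larger gap times the smaller gap, whichever gap is larger.

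Fix $\eta\in(0,\frac14)$. The $o(1)$ terms below depend only on $n$ and $\eta$. In Steps 1 and 2 we find a level set $T$ of $g$, of some size $t$, that is left by only $o(t^2)$ edges of $H$. In $G$, the set $T$ is then joined to almost all of $T^c$, and Step 3 deduces that $\Gap(G)$ is at least about $2t/n$. Step 4 shows that $\Gap(H)$ is at least about $27/(4t^3)$.

\medskip
\textit{\underline{Step 1}.}
Let $m$ be a median of $g$, so that each of $\{g>m\}$ and $\{g<m\}$ has at most $n/2$ vertices. Let $M=\max g$ and $R=M-m$. Since $g$ takes both signs, $0<M<1$. We can choose the sign of $g$ so that
\begin{equation}\label{eq:R}
R\geq\eta\qquad\text{and}\qquad R\geq(1-\eta)M .
\end{equation}
To see this, first choose the sign so that $m\leq0$. Then $R\geq M$, and \eqref{eq:R} holds unless $R<\eta$. In that event, replacing $(g,m)$ by $(-g,-m)$ replaces $R$ by $1-R>1-\eta$, and then \eqref{eq:R} holds.

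At least half of the vertices satisfy $|g(v)-\bar g|\geq|m-\bar g|$. Hence
\[
\sum_v(g(v)-m)^2\;=\;W(g)+n(m-\bar g)^2\;\leq\;3W(g).
\]
Put $T_z=\{v:g(v)>z\}$. From \eqref{eq:order} and \eqref{eq:R} we conclude that
\begin{equation}\label{eq:small}
|T_z|\leq\frac n2\qquad\text{and}\qquad|T_z|\leq\frac{3W(f)}{\eta^4}\qquad\text{for all }z\geq m+\eta R.
\end{equation}

\medskip
\textit{\underline{Step 2}.}
Let $k=\lceil2\log_2n\rceil$ and $w=\eta R/k$, and put $z_j=m+\eta R+jw$ for $0\leq j\leq k$. Each set $T_{z_j}$ is nonempty, so its volume in $H$ lies between $1$ and $n^2$. We can therefore fix $j<k$ with
\[
\vol_H(T_{z_j})\;\leq\;2\,\vol_H(T_{z_{j+1}}).
\]
Let $\psi=\min\{\max\{g-z_j,0\},w\}$. This is a nondecreasing $1$-Lipschitz function of $g$, so
\[
\En_H(\psi)\;\leq\;\psi^{\top}L_Hg\;=\;\Gap(H)\,\psi^{\top}D_Hg\;\leq\;\Gap(H)\,Mw\,\vol_H(T_{z_j}).
\]
At most $\vol_H(T_{z_j})$ edges of $H$ have different values of $\psi$ at their ends. By the Cauchy--Schwarz inequality,
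\[
\int_{z_j}^{z_{j+1}}\left|[T_z,T_z^c]_H\right|dz=\sum_{\{u,v\}\in E(H)}|\psi(u)-\psi(v)|\leq\sqrt{\Gap(H)Mw}\;\vol_H(T_{z_j}).
\]
Also $M/w\leq2k/\eta$ by \eqref{eq:R}. So there is a $z\in[z_j,z_{j+1}]$ for which $T=T_z$ satisfies
\[
\left|[T,T^c]_H\right|\;\leq\;\epsilon\,\vol_H(T),\qquad\text{where }\epsilon=2\sqrt{\frac{2k}{\eta(\log n)^2}}=o(1).
\]
Let $t=|T|$. We have $\vol_H(T)\leq t^2+|[T,T^c]_H|$, and $H$ is connected. For large $n$ it follows that
\begin{equation}\label{eq:cut}
1\;\leq\;\left|[T,T^c]_H\right|\;\leq\;2\epsilon t^2 .
\end{equation}
In particular, $1/t=o(1)$.

\medskip
\textit{\underline{Step 3}.}
Every pair with one vertex in $T$ and one in $T^c$ is either an edge of $G$ or a member of $[T,T^c]_H$. Any two values of $f$ differ by at most $1$. Applying Lemma~\ref{lem:basic}(b) to $f-\bar f$, and then using \eqref{eq:cut} and \eqref{eq:small}, we obtain
\[
\En_G(f)\;\geq\;tW(f)-2\epsilon t^2\;\geq\;\left(1-\frac{6\epsilon}{\eta^4}\right)tW(f).
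\]
On the other hand, \eqref{eq:shift} and Lemma~\ref{lem:basic}(a) give
\[
(1-\Gap(G))\,\En_G(f)\;\leq\;\Gap(G)\,\frac n2\,W(f).
\]
Since $\Gap(G)=o(1)$, we conclude that
\begin{equation}\label{eq:gapG}
\Gap(G)\;\geq\;(2-o(1))\,\frac tn .
\end{equation}

\medskip
\textit{\underline{Step 4}.}
Choose $v_0$ with $g(v_0)=M$, and let $v_0,v_1,\ldots,v_r$ be a shortest path in $H$ from $v_0$ to $T^c$. Then $v_0,\ldots,v_{r-1}\in T$. Suppose that $i<r$ and $g(v_i)>g(v_{i+1})$, and let $U=\{v:g(v)\geq g(v_i)\}\subseteq T$. The function $g$ decreases along every edge leaving $U$. Summing the eigenvalue equation over $U$ therefore gives
\[
g(v_i)-g(v_{i+1})\;\leq\;\sum_{v\in U}(L_Hg)(v)\;\leq\;\Gap(H)\,M\,\vol_H(T).
\]
The resulting bound is trivial if $g(v_i)\leq g(v_{i+1})$. Now sum over $i$. Since $g(v_0)-g(v_r)\geq M-z_k=(1-2\eta)R$, Equation \eqref{eq:R} yields
\begin{equation}\label{eq:path}
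\Gap(H)\;\geq\;\frac{(1-\eta)(1-2\eta)}{r\,\vol_H(T)}.
\end{equation}
A shortest path is induced, and any vertex off it has at most three neighbours on it. Hence
\[
\vol_H(T)\;\leq\;(t-r)^2+6(t-r)+2r+\left|[T,T^c]_H\right|\;\leq\;(t-r)^2+o(t^2).
\]
As $r\leq t$ and $r(t-r)^2\leq4t^3/27$, we have $r\,\vol_H(T)\leq(\frac{4}{27}+o(1))t^3$. Combining this with \eqref{eq:gapG} and \eqref{eq:path} gives
\[
\Gap(G)^3\,\Gap(H)\;\geq\;\frac{54(1-\eta)(1-2\eta)-o(1)}{n^3}.
\]
Since $\eta$ can be taken arbitrarily small, the theorem follows. \hfill$\Box$

\section{Example: a complete bipartite graph with a lollipop}\label{sec:example}

Kim and Madras \cite{KM} obtained two gaps of order at most $n^{-3/4}$ by attaching a lollipop to a complete bipartite graph. In their lollipop the clique and the path have the same order. Step 4 above suggests making the clique twice as large as the path.

Let $r=r_n$ be integers with $r\to\infty$ and $r=o(n)$. Take a clique on $2r$ vertices and a disjoint complete bipartite graph whose parts $Y_1$ and $Y_2$ have sizes $\lfloor(n-3r)/2\rfloor$ and $\lceil(n-3r)/2\rceil$. Connect a vertex of the clique to a vertex of $Y_1$ by a path with $r$ new internal vertices. Call the resulting graph $H_{n,r}$, and let $T$ be the set of the $3r$ vertices outside $Y_1\cup Y_2$.

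In the complement of $H_{n,r}$, the sets $Y_1$ and $Y_2$ are cliques with no edges between them, and all but one of the pairs between $T$ and $Y_1\cup Y_2$ are edges. Thus $H_{n,r}\in\mathcal{C}_n$ for large $n$.

\begin{lemma}\label{lem:example}
We have
\[
\Gap(H_{n,r})\;\leq\;\frac{1+o(1)}{4r^3}\qquad\text{and}\qquad\Gap(\overline{H_{n,r}})\;\leq\;(6+o(1))\,\frac rn .
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:var}, whose denominator equals
\[
\sum_v\deg(v)f(v)^2-\frac{1}{\vol(V)}\Big(\sum_v\deg(v)f(v)\Big)^2 .
\]
In both graphs, $\vol(V)\sim n^2/2$.

For $H_{n,r}$, let $f$ equal $1$ on the clique and $0$ on $Y_1\cup Y_2$, and let it be linear along the path. The numerator is $1/(r+1)$. The denominator is $4r^2+O(r)+O(r^4/n^2)\sim4r^2$.

For the complement, let $f$ equal $1$ on $Y_1$, $-1$ on $Y_2$, and $0$ on $T$. The numerator is at most $3rn$. We have $\sum_v\deg(v)f(v)^2\sim n^2/2$ and $\sum_v\deg(v)f(v)=O(n)$, so the denominator is asymptotic to $n^2/2$.
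\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Let $G\in\mathcal{C}_n$, and let $\gamma_1\geq\gamma_2$ be the gaps of $G$ and $\overline{G}$ in decreasing order. Both lower bounds are immediate if $\gamma_1>(\log n)^{-2}$. Otherwise Theorem~\ref{thm:tradeoff} gives
\[
\gamma_1^4\;\geq\;\gamma_1^3\gamma_2\;\geq\;\frac{54-o(1)}{n^3},
\]
which is the required bound on the larger gap. For the sum, the inequality of arithmetic and geometric means gives
\[
\gamma_1+\gamma_2\;=\;3\cdot\frac{\gamma_1}{3}+\gamma_2\;\geq\;4\left(\frac{\gamma_1^3\gamma_2}{27}\right)^{1/4}\;\geq\;(1-o(1))\left(\frac8n\right)^{3/4}.
\]

The upper bounds come from Lemma~\ref{lem:example}. If $r\sim(n/8)^{1/4}$, then $\frac{6r}{n}+\frac{1}{4r^3}\sim(8/n)^{3/4}$. If $r\sim(n/24)^{1/4}$, then $\frac{6r}{n}$ and $\frac{1}{4r^3}$ are both asymptotic to $54^{1/4}/n^{3/4}$.
\end{proof}

The second choice of $r$ also shows that the constant $54$ in Theorem~\ref{thm:tradeoff} cannot be increased.

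\end{document}
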